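# The Flux-Across-Surfaces Theorem for interacting many-particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the flux-across-surfaces theorem (FAST) for any number of particles with short or long range pair interactions, Coulomb forces included. For a translation invariant system, the flux of each particle through a distant sphere converges to the distribution of its asymptotic velocity. The conditions are on the state itself; there is no energy cutoff and no spectral assumption. The flux of every separated fragment is asymptotically outgoing. For a particle inside a bound fragment this can fail, and we compute the limit of the inward flux exactly. For systems with a fixed scattering center we prove the FAST on spheres in configuration space, at energies away from thresholds and eigenvalues.

## 1 Introduction

A detector in a scattering experiment sits at a large fixed distance and waits, whereas scattering theory describes the state at a large fixed time. The flux-across-surfaces theorem (FAST) connects the two. For one particle with flux density $j=\operatorname{Im}(\psi^*\nabla\psi)$ it asserts that

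$$
\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma} j\cdot d\sigma\,dt=\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}|j\cdot d\sigma|\,dt=\int_{C_\Sigma}|\widehat\psi_{\rm out}(k)|^2\,d^3k. \tag{1}
$$

Here $\Sigma$ is a subset of the unit sphere, $C_\Sigma=\{r\omega:r>0,\ \omega\in\Sigma\}$, and $\psi_{\rm out}$ is the outgoing asymptote. The first equality says that no probability flows back through the detector. It is what allows the flux to be read as a crossing probability, and thus as the starting point for the cross section [9, 10].

Combes, Newton and Shtokhamer formulated the problem in 1975 and already discussed the flux of one particle among several [4]. Daumer, Dürr, Goldstein and Zanghì proved (1) for free motion [5]. Amrein, Pearson and Zuleta treated short and long range potentials with an energy cutoff [1, 2]. Teufel, Dürr and Münch-Berndl removed the cutoff for potentials decaying faster than $|x|^{-4}$ [22], and Dell'Antonio and Panati admitted zero energy resonances [6]. Dürr, Moser and Pickl [12] obtained (1) under conditions on the scattering state rather than on its asymptote.

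All these proofs concern one particle. The lack of a many-particle FAST is pointed out in [10], and [12] calls the extension problematical. Dürr and Teufel discussed exit statistics for entangled particles [13]. Dürr, Kolb, Moser and Römer proved a theorem on them for particles that do not interact with each other [11], and the detector models of Kaimal and Tumulka [18] also concern that case. The obstacle named in [11] is that the regularity of the generalized eigenfunctions of an interacting system is unknown. The available $N$-body estimates [7, 16, 21, 23] control integrals over volumes or averages over radii. They do not control the flux through a given surface.

We prove three results for interacting particles.

- For a closed, that is translation invariant, system with arbitrarily slow power decay of the forces, the flux of any particle or group of particles has the expected limit. The flux of a separated fragment is outgoing (Theorem 1).
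- For a particle bound in a fragment, the first equality in (1) can fail, already for a hydrogen atom. For Coulomb systems, and more generally in the range of Dereziński's completeness theorem, we find the exact defect (Theorem 2).
- With a fixed scattering center, or in the center of mass frame, both equalities hold on spheres in configuration space (Theorem 3).

No eigenfunction expansion is used. For a closed system the Galilean boost is conserved whatever the interaction, and it moves the particles transversally through the detector. A little more than half a power of it makes the flux equicontinuous in $\log R$, so that the surface integral can be replaced by a volume integral. The use of this operator for decay estimates is classical [15] (see also [20]). With a fixed center this symmetry is lost. There we use the conservation of the flux itself to bound an outgoing wave on a thin shell.

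Section 2 fixes the notation and recalls the scattering theory we need. Section 3 contains the theorems and their proofs. The lemmas are proved in the appendix.

## 2 The mathematical framework of many-particle scattering

**Definition 1.** A potential $V:\mathbb R^3\to\mathbb R$ is in $(V)_\mu$, $\mu>0$, if $V=V^s+V^l$ with real $V^s,V^l$ such that

(i) $V^s\in L^2_{\rm loc}$ and $|V^s(x)|\le C|x|^{-1-\mu}$ for large $|x|$,

(ii) $V^l$ is smooth and $|\partial^\alpha V^l(x)|\le C_\alpha\langle x\rangle^{-\mu-|\alpha|}$ for all $\alpha$, where $\langle x\rangle=(1+x^2)^{1/2}$.

The Coulomb potential and the potentials of [12] are in $(V)_1$. Let $X$ be a finite dimensional Euclidean space, $p=-i\nabla$, and

$$
H=\tfrac12p^2+V,\qquad V(x)=\sum_b V_b(\pi_bx), \tag{2}
$$

with finitely many linear surjections $\pi_b:X\to\mathbb R^3$ and $V_b\in(V)_\mu$. We write $\mathcal H^k$ for the Sobolev spaces. Since $V$ is $p^2$-bounded with relative bound zero, $H$ is self-adjoint on $\mathcal H^2$, and $e^{-iHt}$ is bounded on $\mathcal H^k$, $|k|\le2$, uniformly in $t$. We put $\psi_t=e^{-iHt}\psi$. The flux density $j=\operatorname{Re}(\psi_t^*\,p\psi_t)$ takes values in $X$.

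A *closed system* is the case

$$
X=\mathbb R^{3N},\qquad |x|^2=\sum_k m_k|x_k|^2,\qquad \sum_k m_k=1,\qquad \pi_{kl}x=x_k-x_l .
$$

In this metric the components $p_k=-i\nabla_k/m_k$ are the velocity operators. Removing the center of mass, or adding external potentials $V_k(x_k)$, gives other operators of the form (2).

For a closed system we write $x=(y,\dots,y)+z$, where $y=\sum m_kx_k$ and $z$ lies in the internal space $X^0$. Then $H=-\frac12\Delta_y+h$, with $h$ acting on $z$ only.

Let $a$ be a partition of the particles into clusters. Let $X_a$ be the subspace on which the particles of each cluster coincide, and $Z_a\subset X_a$ the subset on which different clusters do not coincide. The sets $Z_a$ are disjoint. Put $X^a=X_a^\perp$ and $x=x_a+x^a$. Let $h^a$ be $\frac12(p^a)^2$ plus the potentials inside the clusters, acting on $L^2(X^a)$, and let $\mathcal H_{\rm pp}(h^a)$ be the closed span of its eigenfunctions. (For $X^a=\{0\}$ this is $\mathbb C$.) Let $W_a$ be the sum of the $V^l_{kl}$ between different clusters, restricted to $X_a$, and put

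$$
U_a(t)=\exp\Big(-\tfrac{it}2p_a^2-i\int_0^tW_a(\tau p_a)\,d\tau-ith^a\Big).
$$

We use two theorems of Dereziński [7]; see also [8, Chapter 6].

**Lemma 1.** (i) *For every $H$ of the form (2) there is a vector $v^+$ of commuting self-adjoint operators, commuting with $H$, such that for all bounded continuous $\Gamma$*

$$
\operatorname*{s-lim}_{t\to\infty}e^{iHt}\,\Gamma(x/t)\,e^{-iHt}=\Gamma(v^+). \tag{3}
$$

*We write $\mathbb P^\psi(\cdot)=\|1_{(\cdot)}(v^+)\psi\|^2$ for the distribution of this asymptotic velocity.*

(ii) *For a closed system with $\mu>\sqrt3-1$ and $\psi\in L^2$ there are unique $\psi^a_{\rm out}\in L^2(X_a)\otimes\mathcal H_{\rm pp}(h^a)$ with*

$$
\Big\|\psi_t-\sum_aU_a(t)\psi^a_{\rm out}\Big\|\to0\qquad(t\to\infty).
$$

*The map $\psi\mapsto(\psi^a_{\rm out})_a$ is unitary and intertwines $H$ with $\bigoplus_a(\frac12p_a^2+h^a)$. The measure $\mathbb P^\psi$ is the sum of the measures $\|\widehat\psi^a_{\rm out}(\xi)\|^2d\xi$ on $X_a$, where the Fourier transform is taken in $x_a$.*

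Applied to a given $\psi$, the limit (3) extends in the usual way to bounded Borel functions that are continuous $\mathbb P^\psi$-almost everywhere. The next lemma is of a known type [8, 16]. We derive the form we need from (3) in the appendix.

**Lemma 2.** *Let $H$ be of the form (2) and $\psi\in\mathcal H^1$.*

(i) *$\psi$ is in the domain of $v^+$, and $\tau^{-1}\int_0^\tau e^{iHt}p\psi_t\,dt\to v^+\psi$ weakly as $\tau\to\infty$.*

(ii) *For $e\in X$ let $O_e=\{\xi:\pi_b\xi\ne0\text{ for all }b\text{ with }\pi_be\neq0\}$. If $\Gamma\in C_c(O_e)$, then*
$$\big\|\Gamma(\tfrac xt)\,e\cdot(p-\tfrac xt)\psi_t\big\|\to0\qquad(t\to\infty).$$

(iii) *If $\Gamma\in C_c(X)$, then $\|\Gamma(\frac xt)\frac xt\cdot(p-\frac xt)\psi_t\|\to0$.*

## 3 The flux-across-surfaces theorem

We begin with closed systems. Fix a nonempty set $I$ of particles, for instance a single one. For any $w\in X$ let

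$$
w_I=\sum_{k\in I}m_kw_k\Big/\sum_{k\in I}m_k\ \in\mathbb R^3 .
$$

Thus $x_I$ is the center of mass of $I$ and $p_I$ is its velocity. The point $x_I$ is on the detector sphere when $|x_I|=R$. The outward flux density there is

$$
J=j_I\cdot x_I/|x_I|,
$$

taken with respect to the surface measure $d\sigma=\delta(|x_I|-R)\,dx$.

**Definition 2.** A *detector function* is a function $F(\xi)=1_{C_\Sigma}(\xi_I)\,G(\xi)$ on $X$, where $\Sigma\subset S^2$ is a Borel set and $G\ge0$ is bounded and uniformly continuous. With $\lambda_-=\max(-\lambda,0)$ and $T\in\mathbb R$, the *flux* and the *inward flux* are

$$
\Phi_R(F)=\int_T^\infty\!\!\int_{|x_I|=R}F\big(\tfrac x{|t|}\big)\,J\,d\sigma\,dt,\qquad
\Phi^-_R(F)=\int_T^\infty\!\!\int_{|x_I|=R}F\big(\tfrac x{|t|}\big)\,J_-\,d\sigma\,dt .
$$

The absolute flux is $\Phi_R+2\Phi_R^-$. For $G=1$, $\Phi_R$ is the flux through $R\Sigma$. A general $G$ also records the crossing time and the positions of all other particles at that time.

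**Definition 3.** A state $\psi$ is in $\mathcal G$ if, for some $s>\frac12$ and some $\epsilon>0$,

$$
\langle y\rangle^s\psi\in\mathcal H^1,\qquad\langle x\rangle^\epsilon\psi\in L^2 .
$$

This class does not depend on the potentials and contains all Schwartz functions. Let

$$
D_I=\{\xi\in X:\ \xi_k=\xi_l\text{ for some }k\in I,\ l\notin I\}.
$$

Asymptotic velocities outside $D_I$ are those for which $I$ separates from the remaining particles.

**Theorem 1.** *Consider a closed system with pair potentials in $(V)_\mu$, $\mu>0$, and let $\psi\in\mathcal G$. For every $I$, every $T$ and every detector function $F$ the flux integral converges absolutely, and*

$$
\lim_{R\to\infty}\Phi_R(F)=\int F\,d\mathbb P^\psi. \tag{4}
$$

*If $F$ vanishes $\mathbb P^\psi$-almost everywhere on $D_I$, then $\Phi_R^-(F)\to0$, so the absolute flux has the same limit.*

Asymptotic completeness is not needed here. Where it is known, we can also treat $D_I$. Put

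$$
\phi^a_t(\xi)=e^{-ih^at}\widehat\psi^a_{\rm out}(\xi),\qquad j^a_t(\xi)=\operatorname{Re}\big(\phi^a_t(\xi)^*\,p^a\phi^a_t(\xi)\big).
$$

These are functions of $x^a$: the internal wave function and the internal flux density of fragments with velocities $\xi\in X_a$. Let $\mathcal M=\lim_{\tau\to\infty}\tau^{-1}\int_0^\tau dt$ be the time mean.

**Theorem 2.** *If in Theorem 1 we have $\mu>\sqrt3-1$, then for every detector function*

$$
\lim_{R\to\infty}\Phi_R^-(F)=\sum_a\int_{X_a}F(\xi)\ \mathcal M\!\int_{X^a}\Big(|\phi^a_t(\xi)|^2+\frac{\xi_I\cdot j^a_t(\xi)_I}{|\xi_I|^2}\Big)_-dx^a\,d\xi\ <\infty. \tag{5}
$$

*The limit is zero if and only if, for every $a$, almost every $\xi\in X_a$ with $F(\xi)>0$, and all $t$,*

$$
|\xi_I|^2|\phi^a_t(\xi)|^2+\xi_I\cdot j^a_t(\xi)_I\ge0\quad\text{almost everywhere on }X^a. \tag{6}
$$

Condition (6) says that the internal motion never carries $x_I$ inwards faster than the fragments carry it outwards. It holds when $I$ is a union of clusters of $a$, since then $(j^a_t)_I=0$. It also holds when $\widehat\psi^a_{\rm out}(\xi)$ is a multiple of a real eigenfunction, since then $j_t^a=0$.

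For $I=\{i\}$ let $j^{(i)}(q,t)=\int\delta(x_i-q)\,j_i\,dx$ be the flux density of particle $i$ in physical space. For $G=1$ its absolute flux through $R\Sigma$ lies between $\Phi_R$ and $\Phi_R+2\Phi_R^-$. This gives the FAST in its original form.

**Corollary 1.** *Consider a closed system with $\mu>\sqrt3-1$, for example with Coulomb forces, and let $\psi\in\mathcal G$. Suppose that for every $a$ in which particle $i$ is not a cluster by itself, $\widehat\psi^a_{\rm out}(\xi)$ is almost everywhere a multiple, possibly zero, of a real eigenfunction of $h^a$. Then for every Borel set $\Sigma\subset S^2$ and every $T$*

$$
\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}j^{(i)}\cdot d\sigma\,dt=\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}|j^{(i)}\cdot d\sigma|\,dt=\sum_a\int_{\xi\in X_a,\ \xi_i\in C_\Sigma}\|\widehat\psi^a_{\rm out}(\xi)\|^2d\xi .
$$

*Remark 1.* The inward flux does not always vanish. Take a hydrogen atom in the state $\psi=f(y)\phi(x_1-x_2)$, with $f$ Gaussian and $\phi$ the $2p$ state of magnetic quantum number one. Let $I=\{1\}$ be the electron. Its internal velocity circles the axis with a speed inversely proportional to the distance from it. So (6) fails for every $\xi_I$ not parallel to the axis, and the absolute flux through the full sphere has a limit strictly larger than $\|\psi\|^2$.

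*Remark 2.* The exponent $\frac12$ in Definition 3 cannot be lowered in Theorem 2. In the last example take $\widehat f(k)=|k|^{-1}e^{-k^2}$. Then $\langle y\rangle^s\psi\in\mathcal H^1$ for all $s<\frac12$. For $F=1$ the inner integral in (5) is at least $|\widehat f(\xi_I)|^2(c/|\xi_I|-1)$, with $c>0$ on an open cone. Hence (5) is infinite. The limit (14) below holds for all states in $\mathcal H^1$. It shows that the average of $\Phi^-_{R'}(1)$ over $R'\in[R,2R]$, which is a volume integral, tends to infinity.

*Remark 3.* The map in Lemma 1 (ii) commutes with $y$ and intertwines the energies. Therefore the condition $\langle y\rangle^s\psi\in\mathcal H^1$ holds for $\psi$ if and only if it holds for all its asymptotes. The second condition in Definition 3 is used only for times that are small compared with $R$.

We now turn to general Hamiltonians (2), which may contain a fixed center. We assume in addition:

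**(D)** For every $k\ge1$ the distribution $(x\cdot\nabla)^kV_b$ is in $L^2_{\rm loc}(\mathbb R^3)$ and tends to zero at infinity.

This holds for atoms and ions with a fixed nucleus, and for Coulomb systems in the center of mass frame. Let $\mathcal E$ be the set of eigenvalues of $H$ and of its subsystems (the thresholds). It is closed and countable [14, 19].

**Theorem 3.** *Let $H$ be of the form (2) and satisfy (D). Let $\psi=g(H)\varphi$ with $g\in C_c^\infty(\mathbb R\setminus\mathcal E)$ and $\langle x\rangle^s\varphi\in L^2$ for some $s>\frac12$. Let $\Sigma$ be a Borel subset of the unit sphere of $X$ with $\mathbb P^\psi(\partial C_\Sigma)=0$. Then for every $T$*

$$
\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}j\cdot d\sigma\,dt=\lim_{R\to\infty}\int_T^\infty\!\!\int_{R\Sigma}|j\cdot d\sigma|\,dt=\mathbb P^\psi(C_\Sigma).
$$

*Remark 4.* Bound fragments cause no inward flux here, because their internal motion is asymptotically tangent to the sphere. Unlike Theorems 1 and 2, Theorem 3 has an energy cutoff. We do not treat spheres in physical space for several interacting particles with a fixed center.

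In the proofs we may assume $s<1$ and $\epsilon\le1$.

**Proof of Theorem 1.** Since $x_I=y+z_I$, we can use $(x_I,z)$ as coordinates, and $dx=dx_I\,dz$. Let $\mathcal K=L^2(S^2\times X^0)$. For $t\ne0$ define an isometry $\mathcal D_t:L^2(X)\to L^2(\mathbb R;\mathcal K)$ by

$$
(\mathcal D_t\phi)(r;\omega,z)=|t|^{3/2}\,r\,\big(e^{-iy^2/2t}\phi\big)\big|_{x_I=|t|r\omega}\qquad(r>0),
$$

and $\mathcal D_t\phi=0$ for $r\le0$. Put

$$
u_t=\mathcal D_t\psi_t,\qquad w_t=\omega\cdot\mathcal D_t(p_I\psi_t),\qquad\gamma=s-\tfrac12 .
$$

The conservation of the boost enters through the following lemma. It also shows that $J$ has a trace on every detector sphere.

**Lemma 3.** (i) *The $\mathcal K$-valued functions $u_t(r)$ and $w_t(r)$ are bounded and Hölder continuous in $r\in\mathbb R$ with exponent $\gamma$, uniformly in $t\ne0$.*

(ii) *Applied to $\psi$, the limit (3) holds for every $\Gamma(\xi)=\Gamma_1(\xi_I)\Gamma_2(\xi)$ with $\Gamma_1$ bounded Borel and $\Gamma_2$ bounded continuous.*

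Let $\Lambda(\lambda)$ be either $\lambda$ or $\lambda_-$. A change of variables gives

$$
\int_{|x_I|=R}F\big(\tfrac x{|t|}\big)\Lambda(J)\,d\sigma=\frac1{|t|}\,\beta_t\Big(\frac R{|t|}\Big),\qquad
\beta_t(r):=\int_{S^2\times X^0}F\,\Lambda\big(\operatorname{Re}u_t^*w_t\big)(r)\,d\omega\,dz. \tag{7}
$$

In $\beta_t(r)$ the argument of $F$ is $r(\omega,\dots,\omega)+\big(z-(z_I,\dots,z_I)\big)/|t|$. Changing $r$ to $r'>0$ moves this point by $|r-r'|$ and leaves the direction of its $I$-component fixed. By Lemma 3 (i) and the uniform continuity of $G$, the functions $\beta_t$ are therefore equicontinuous on $(0,\infty)$. Since $u_t(0)=w_t(0)=0$, we also have

$$
|\beta_t(r)|\le C\|u_t(r)\|\,\|w_t(r)\|\le C\min(1,r^{2\gamma}),\qquad\int|\beta_t|\,dr\le C. \tag{8}
$$

We divide the time integral at $\delta R$ and $R/\delta$, where $0<\delta<1$. The bounds for the outer parts apply to the absolute flux.

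*Late times.* By (8), the times $t\ge R/\delta$ contribute at most

$$
C\int_{R/\delta}^\infty(R/t)^{2\gamma}\,\frac{dt}t\le C\delta^{2\gamma}.
$$

*Early times.* Let $\chi$ be a smooth function of $x_I/R$ that vanishes for $|x_I|\le R/2$ and equals one for $|x_I|\ge R$. The continuity equation gives $\big|\frac d{dt}\|\chi\psi_t\|^2\big|\le CR^{-1}\|\chi\psi_t\|$. Hence

$$
\|u_t\|_{L^2(R/|t|,\infty)}=\|1(|x_I|\ge R)\psi_t\|\le C\big(R^{-\epsilon}+|t|/R\big). \tag{9}
$$

For $1\le t\le\delta R$ the right hand side is at most $C\eta$, where $\eta=(t/R)^\epsilon$. Compare $u_t(R/t)$ with the values of $u_t$ on $[R/t,R/t+\eta]$. Hölder continuity and (9) give

$$
\|u_t(R/t)\|\le C\eta^{1/2}+C\eta^\gamma\le C\eta^\gamma .
$$

So these times contribute at most $C\delta^{\epsilon\gamma}$.

For $|t|\le\max(1,|T|)$ we use the divergence theorem in the region $|x_I|>R$:

$$
\|u_t(R/|t|)\|^2=|t|\int_{|x_I|=R}|\psi_t|^2d\sigma\le2|t|\,\|1(|x_I|\ge R)\psi_t\|\,\|\nabla_y\psi_t\|\le C|t|R^{-\epsilon}.
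$$

Since $|t|^{-1/2}$ is locally integrable, these times contribute $O(R^{-\epsilon/2})$. Together with (8), the estimates so far prove absolute convergence.

*Intermediate times.* For $\kappa\in C_c(0,\infty)$ consider the volume integral

$$
M_t(\kappa)=\int\beta_t(r)\kappa(r)\,dr=\int_XF\big(\tfrac xt\big)\,\kappa\big(\tfrac{|x_I|}t\big)\,\Lambda(J)\,dx .
$$

Suppose that there is a measure $\nu$ on $(0,\infty)$ with

$$
\mathcal M\,M_t(\kappa)=\int\kappa\,d\nu\qquad\text{for all }\kappa. \tag{10}
$$

We claim that then

$$
\lim_{R\to\infty}\int_T^\infty\!\!\int_{|x_I|=R}F\big(\tfrac x{|t|}\big)\Lambda(J)\,d\sigma\,dt=\int_0^\infty\frac{d\nu(r)}r. \tag{11}
$$

The means $\tau^{-1}\int_0^\tau\beta_t\,dt$ are bounded and equicontinuous. By (10) and the Arzelà–Ascoli theorem they converge locally uniformly to a function $\beta_\infty$ with $d\nu=\beta_\infty dr$. It obeys the bounds in (8), so $\beta_\infty(r)/r$ is integrable. For fixed $r$ and $0<\tau_1<\tau_2$ it follows that

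$$
\int_{\tau_1}^{\tau_2}\beta_{R\tau}(r)\,d\tau\to(\tau_2-\tau_1)\,\beta_\infty(r)\qquad(R\to\infty).
$$

By (7), the intermediate times contribute $\int_\delta^{1/\delta}\beta_{R\tau}(1/\tau)\,d\tau/\tau$. Divide $[\delta,1/\delta]$ into short intervals and replace $1/\tau$ by a constant on each. By equicontinuity the error is small uniformly in $R$. Thus the contribution converges to $\int_\delta^{1/\delta}\beta_\infty(r)\,dr/r$. Letting $\delta\to0$ proves (11).

It remains to compute $\nu$. Let first $\Lambda(\lambda)=\lambda$, and put $\Gamma(\xi)=F(\xi)\kappa(|\xi_I|)\,\xi_I/|\xi_I|$. Then

$$
M_t(\kappa)=\operatorname{Re}\big\langle e^{iHt}\Gamma(\tfrac xt)\psi_t,\ e^{iHt}p_I\psi_t\big\rangle .
$$

The first entry converges in norm by Lemma 3 (ii). The second is bounded, and its time mean converges weakly by Lemma 2 (i). Therefore

$$
\mathcal M\,M_t(\kappa)=\int F(\xi)\,\kappa(|\xi_I|)\,|\xi_I|\,d\mathbb P^\psi(\xi),
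$$

and (11) is (4).

Let now $\Lambda(\lambda)=\lambda_-$. For $t>0$ we have $J_-\le|\psi_t|\,|(p_I-x_I/t)\psi_t|$. If $e\ne0$ translates all particles of $I$ by the same vector and leaves the others fixed, then $O_e=X\setminus D_I$. Take $\zeta\in C_c(X\setminus D_I)$ with $0\le\zeta\le1$. By Lemma 2 (ii), the part of $M_t(\kappa)$ with the factor $\zeta(x/t)$ tends to zero. For the rest we use $J_-\le|\psi_t||p_I\psi_t|$ and Lemma 3 (ii):

$$
\limsup_{t\to\infty}|M_t(\kappa)|\le C\Big(\int F^2(1-\zeta)^2\,d\mathbb P^\psi\Big)^{1/2}.
$$

If $F=0$ almost everywhere on $D_I$, the right hand side tends to zero as $\zeta$ increases to the indicator function of $X\setminus D_I$. So $\nu=0$, and (11) gives $\Phi_R^-(F)\to0$. ∎

**Proof of Theorem 2.** We compute (10) for $\Lambda(\lambda)=\lambda_-$, using only $\psi\in\mathcal H^1$.

By the intertwining property, the maps $\psi\mapsto U_a(t)\psi^a_{\rm out}$ are bounded on $\mathcal H^1$ and $\mathcal H^2$, uniformly in $t$. For $\psi\in\mathcal H^2$, interpolation shows that the convergence in Lemma 1 (ii) holds in $\mathcal H^1$. By density this extends to $\psi\in\mathcal H^1$. We claim that

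$$
M_t(\kappa)=\sum_a\int_{X_a}F(\xi)\,\kappa(|\xi_I|)\,n^a_t(\xi)\,d\xi+o(1), \tag{12}
$$

where

$$
n_t^a(\xi)=\int_{X^a}\Big(\operatorname{Re}\,\phi^a_t(\xi)^*\,\frac{\xi_I}{|\xi_I|}\cdot(\xi_I+p^a_I)\,\phi^a_t(\xi)\Big)_-dx^a .
$$

As functions of $\psi$, both $M_t(\kappa)$ and the sum in (12) are Lipschitz on bounded subsets of $\mathcal H^1$, uniformly in $t$. We may therefore assume that each $\widehat\psi^a_{\rm out}(\xi)$ is a finite sum $\sum_lf_l(\xi)\phi_l$, with $f_l\in C_c^\infty(Z_a)$ and eigenfunctions $\phi_l$ of $h^a$.

Since $\mu>\frac12$, the gradient of $S_t(\xi)=\int_0^tW_a(\tau\xi)\,d\tau$ is $o(t^{1/2})$ on compact subsets of $Z_a$. Hence the inverse Fourier transform $g_t$ of $e^{-iS_t}f_l$ satisfies

$$
\|(e^{ix_a^2/2t}-1)g_t\|\le Ct^{-1/2}\|x_ag_t\|\to0 .
$$

The same is true with $\xi f_l$ in place of $f_l$. The explicit kernel of the free evolution now gives, with a real phase $\Theta_a(x_a,t)$ and errors $o(1)$ in $L^2$,

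$$
\begin{aligned}
U_a(t)\psi^a_{\rm out}&=t^{-\frac12\dim X_a}\,e^{i\Theta_a}\,\phi^a_t(x_a/t)+o(1),\\
p\,U_a(t)\psi^a_{\rm out}&=t^{-\frac12\dim X_a}\,e^{i\Theta_a}\,(x_a/t+p^a)\,\phi^a_t(x_a/t)+o(1).
\end{aligned}\tag{13}
$$

In the variable $x/t$ these functions concentrate on a compact subset of $Z_a$. These compact sets are disjoint, so different $a$ contribute separately to $M_t(\kappa)$.

Substitute $\xi=x_a/t$, so that $x/t=\xi+x^a/t$. The shift $x^a/t$ can be dropped as $t\to\infty$, since $|\phi^a_t|$ and $|p^a\phi^a_t|$ have square integrable majorants independent of $t$. For the factor $1_{C_\Sigma}(\xi_I)$ we use here that $\xi\mapsto\xi_I$ maps $X_a$ onto $\mathbb R^3$ and that translations are continuous in $L^1_{\rm loc}$. This proves (12).

We return to a general $\psi\in\mathcal H^1$. For almost every $\xi$ the map $t\mapsto\phi^a_t(\xi)$ is almost periodic in $\mathcal H^1(X^a)$, because $\widehat\psi^a_{\rm out}(\xi)\in\mathcal H_{\rm pp}(h^a)$. So $n^a_t(\xi)$ is almost periodic in $t$ and has a mean. By dominated convergence,

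$$
\mathcal M\,M_t(\kappa)=\sum_a\int_{X_a}F(\xi)\,\kappa(|\xi_I|)\,\mathcal M n^a_t(\xi)\,d\xi. \tag{14}
$$

For $\psi\in\mathcal G$, (11) now gives (5). A nonnegative almost periodic function has mean zero only if it vanishes identically, which gives the criterion (6). ∎

**Proof of Theorem 3.** Let $A=\frac12(x\cdot p+p\cdot x)$. Fix a compact set $K\subset\mathbb R\setminus\mathcal E$ and a function $\tilde g\in C_c^\infty$, supported in $K$, that equals one on $\operatorname{supp}g$. We need the following propagation estimates.

**Lemma 4.** *The state $\psi$ is in the domain of $|A|^s$. There are constants $\vartheta,c_0\in(0,1)$, depending only on $H$, $K$ and $\tilde g$, with the following properties.*

(i) *For every smooth $g_1$ supported in $K$ and every $m$, uniformly in $L\in\mathbb R$ and $t\ge1$,*
$$\|1(A\le2\vartheta t-L)\,e^{-iHt}g_1(H)\,1(A\ge-L)\|\le C_mt^{-m}.$$

(ii) *$\|1(|x|\le c_0t)\psi_t\|\le Ct^{-s}$ for $t\ge1$.*

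(iii) *$\|1(|x|\ge R)\psi_t\|\le CR^{-s}$ for $R\ge1$ and $|t|\le c_0R$.*

The lemma applies to $H\psi$ as well. Let $\Omega_\ell$ be the shell $\big||x|-R\big|\le\ell$. Elliptic regularity and the trace inequality give, uniformly in $R\ge4$,

$$
\|u\|_{\mathcal H^2(\Omega_1)}\le C\big(\|u\|_{L^2(\Omega_2)}+\|Hu\|_{L^2(\Omega_2)}\big),\qquad
\int_{|x|=R}|u|^2d\sigma\le C\|u\|_{L^2(\Omega_1)}\|u\|_{\mathcal H^1(\Omega_1)}. \tag{15}
$$

Put $\delta=c_0/2$. By (15) and Lemma 4 (ii), (iii), the absolute flux through the sphere at times $t\ge T$ outside $[\delta R,R/\delta]$ is $O(R^{1-2s})$. It tends to zero.

*The inward flux.* Let

$$
B=\frac AR,\qquad Y=B-\frac{|x|^2}{Rt},\qquad J=j\cdot\frac x{|x|}.
$$

On the sphere $|x|=R$ we have

$$
J=\frac Rt|\psi_t|^2+\operatorname{Re}(\psi_t^*\,Y\psi_t)\ \ge\ -\frac t{4R}\,|Y\psi_t|^2 .
$$

Let $\theta=\theta_0(t/R)$, where $\theta_0\in C_c^\infty(\delta/2,2/\delta)$ equals one on $[\delta,1/\delta]$. The inward flux tends to zero once we show that

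$$
\int\theta^2\int_{|x|=R}|Y\psi_t|^2\,d\sigma\,dt\to0. \tag{16}
$$

Put $c=\vartheta\delta/2$ and $\psi'=\tilde g(H)\,1(|A|\le cR)\,\psi$. Then $\|\psi-\psi'\|_{\mathcal H^2}\le CR^{-s}$. By (15), the difference contributes $O(R^{1-2s})$, so it suffices to prove (16) for $\psi'$. Lemma 4 (i) with $L=cR$ gives, on the support of $\theta$,

$$
\|1(B\le c)\psi'_t\|+\|1(B\le c)H\psi'_t\|=O(R^{-m})\quad\text{for all }m. \tag{17}
$$

The next lemma bounds an outgoing wave on a shell of fixed width. We write $|||\cdot|||$ for the norm of $L^2(\mathbb R\times X)$.

**Lemma 5.** *Let $c'>0$ and $R\ge4$. Let $f\in C(\mathbb R;\mathcal H^1)\cap C^1(\mathbb R;\mathcal H^{-1})$ have compact support in $t$ and be supported in $R/2\le|x|\le2R$. Then, with $C$ depending only on $c'$,*

$$
|||1_{\Omega_2}f|||^2\le C\Big(|||f|||\;|||(i\partial_t-H)f|||+|||1(B\le c')f|||\;|||\langle B\rangle f|||\Big).
$$

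Let $\zeta=\zeta_0(|x|/R)$, where $\zeta_0\in C_c^\infty(\frac12,2)$ equals one near $1$. We apply Lemma 5 to

$$
f_1=\theta\zeta\psi'_t,\qquad f_2=\theta\zeta H\psi'_t,\qquad f_3=\theta\zeta Y\psi'_t .
$$

Each of these satisfies, uniformly in $t$,

$$
\|f\|_{\mathcal H^1}\le C,\qquad\|(i\partial_t-H)f\|\le CR^{-1},\qquad\|1(B\le c/2)f\|\le CR^{-2}. \tag{18}
$$

The first bound holds because $\psi'_t$ and $H\psi'_t$ are bounded in $\mathcal H^2$. For the second we use

$$
i[H,B]=R^{-1}(p^2-x\cdot\nabla V),
$$

condition (D), and the fact that the derivatives of $\theta$, $\zeta$ and $|x|^2/Rt$ are $O(R^{-1})$ on the support of $\theta\zeta$.

For the third bound we pass to the variable $\varrho=R\log(|x|/R)$. After absorbing the Jacobian, $B=-i\partial_\varrho$. The functions $\zeta$, $\zeta|x|^2/R^2$ and $R[B,\zeta]$ are fixed test functions of $\varrho/R$. Multiplication by them therefore maps the spectral subspace $B\ge c$ into $B\ge c/2$, up to errors $O(R^{-m})$. With (17) this settles $f_1$, $f_2$ and all terms of $f_3$ except $B\zeta\psi'_t$. For that term,

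$$
\|1(B\le c/2)B\zeta\psi'_t\|^2\le\|1(B\le c/2)\zeta\psi'_t\|\,\|B^2\zeta\psi'_t\|=O(R^{-m}).
$$

This proves (18). The time support has length $O(R)$, so Lemma 5 yields

$$
|||1_{\Omega_2}f|||^2\le C\big(\sup_t\|f(t)\|+R^{-1}\big). \tag{19}
$$

By (19) for $f_1$ and $f_2$, and by (15), $\theta\psi'_t$ is bounded in $L^2(dt;\mathcal H^2(\Omega_1))$. Hence $\theta Y\psi'_t$ is bounded in $L^2(dt;\mathcal H^1(\Omega_1))$. On the other hand,

$$
f_3=\theta\zeta\,\tfrac tR\,\tfrac xt\cdot(p-\tfrac xt)\psi_t+O(R^{-s})\quad\text{in }L^2(X),
$$

so $\sup_t\|f_3(t)\|\to0$ by Lemma 2 (iii). By (19), $\theta Y\psi'_t\to0$ in $L^2(dt;L^2(\Omega_1))$. The trace inequality in (15) now gives (16).

*The limit.* Let $\Gamma$ be smooth and supported in $\delta_1<|\xi|<1/\delta_1$, and put $t_1=R/\delta_1$. Integrate the time derivative of $\int_{|x|>R}\Gamma(x/t)|\psi_t|^2dx$ from $\delta_1R$ to $t_1$. This gives

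$$
\begin{aligned}
\int_0^\infty\!\!\int_{|x|=R}\Gamma(\tfrac xt)J\,d\sigma\,dt={}&\big\langle\psi_{t_1},\Gamma(\tfrac x{t_1})\psi_{t_1}\big\rangle\\
&-\int_{\delta_1}^{1/\delta_1}\operatorname{Re}\big\langle1(|x|>R)\nabla\Gamma(\tfrac xt)\psi_t,\,(p-\tfrac xt)\psi_t\big\rangle\Big|_{t=R\tau}\frac{d\tau}\tau .
\end{aligned}
$$

The first term converges to $\int\Gamma\,d\mathbb P^\psi$. In the second, for all but countably many $\tau$,

$$
e^{iHt}1(|x|>R)\nabla\Gamma(\tfrac xt)\psi_t\to1(|v^+|>1/\tau)\nabla\Gamma(v^+)\psi ,
$$

and likewise with an additional factor $x/t$, which becomes $v^+$. By Lemma 2 (i), $e^{iHt}p\psi_t|_{t=R\tau}$ converges to $v^+\psi$ weakly in $L^2([\delta_1,1/\delta_1];L^2(X))$. So the second term tends to zero.

Consider the positive part of the flux for $t\in[\delta R,R/\delta]$ as a measure in the variable $x/t$. These measures live on a fixed compact annulus. The remaining parts of the flux tend to zero in total variation, and $\mathbb P^\psi(\{0\})=0$ by Lemma 4 (ii). Hence the measures converge weakly to $\mathbb P^\psi$. Since $\mathbb P^\psi(\partial C_\Sigma)=0$, the theorem follows. ∎

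## 4 Appendix

**Proof of Lemma 2.** (i) Assume first that also $x\psi\in L^2$, and put $x(\tau)=e^{iH\tau}xe^{-iH\tau}$. Then

$$
x(\tau)\psi=x\psi+\int_0^\tau e^{iHt}p\psi_t\,dt,
$$

so $\|x(\tau)\psi/\tau\|\le C\|\psi\|_{\mathcal H^1}+o(1)$. For real $\Gamma\in C_c(X)$ and $\phi\in L^2$, two applications of (3) give

$$
\big\langle\Gamma(v^+)\phi,\tfrac{x(\tau)}\tau\psi\big\rangle=\big\langle\Gamma(\tfrac{x(\tau)}\tau)\phi,\tfrac{x(\tau)}\tau\psi\big\rangle+o(1)\to\big\langle\phi,v^+\Gamma(v^+)\psi\big\rangle .
$$

Hence $\|v^+\psi\|\le C\|\psi\|_{\mathcal H^1}$, and $x(\tau)\psi/\tau\to v^+\psi$ weakly. The general case follows by density.

(ii) By density we may assume $\psi\in\mathcal H^2$. Choose $\Gamma_1,\Gamma_2\in C_c^\infty(O_e)$ with $\Gamma_1=1$ near $\operatorname{supp}\Gamma$ and $\Gamma_2=1$ near $\operatorname{supp}\Gamma_1$. Put $\phi=\Gamma_1(v^+)\psi\in\mathcal H^2$. The difference $\phi_t-\Gamma_1(x/t)\psi_t$ tends to zero in $L^2$ and is bounded in $\mathcal H^2$. It therefore tends to zero in $\mathcal H^1$.

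The operator $N_t=e\cdot(tp-x)$ is conserved by the free evolution. With $\Gamma_2$ and its derivatives evaluated at $x/t$, we obtain in $\mathcal H^{-1}$

$$
\frac d{dt}\,e^{iHt}N_t\Gamma_2\phi_t=e^{iHt}\Big(\frac{N_t}t\Big[\nabla\Gamma_2\cdot(p-\tfrac xt)-\tfrac i{2t}\Delta\Gamma_2\Big]\phi_t+it\,[V,e\cdot p]\,\Gamma_2\phi_t\Big).
$$

The square bracket applied to $\phi_t$ tends to zero in $L^2$ and is supported in $|x|\le Ct$. So the first term tends to zero in $\mathcal H^{-1}$.

Only potentials with $\pi_be\neq0$ enter the second term, and for these $|\pi_bx|\ge ct$ on the support of $\Gamma_2$. We differentiate $V_b^l$, and estimate the two products in the commutator with $V_b^s$ separately. This shows that the second term is $O(t^{-\mu})$ in $\mathcal H^{-1}$.

After integration, $t^{-1}N_t\Gamma_2\phi_t\to0$ in $\mathcal H^{-1}$. This function is bounded in $\mathcal H^1$, so it tends to zero in $L^2$. Multiplying by $\Gamma(x/t)$ gives the assertion.

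(iii) The set $O_e$ is an open neighborhood of $e$. Given $\eta>0$, cover $\operatorname{supp}\Gamma$ by finitely many balls of radius at most $\eta$, each contained in the set $O_e$ belonging to its center $e$. Use a subordinate partition of unity, and on each ball replace the first factor $x/t$ by $e$. The total error is at most $C\eta$, and the remaining terms tend to zero by (ii). ∎

**Proof of Lemma 3.** (i) Since $H=-\frac12\Delta_y+h$, the boost is

$$
K_t:=e^{-iHt}\,y\,e^{iHt}=y+it\nabla_y=e^{iy^2/2t}\,(it\nabla_y)\,e^{-iy^2/2t}.
$$

For $\phi\in L^2(X)$ define $f\in L^2(\mathbb R^3;L^2(X^0))$ by

$$
f(k)=|t|^{3/2}\big(e^{-iy^2/2t}\phi\big)\big|_{x_I=|t|k}.
$$

At fixed $z$, differentiation in $y$ is differentiation in $x_I$. Hence $\|f\|_{\mathcal H^s}=\|\langle K_t\rangle^s\phi\|$.

Now $\mathcal D_t\phi$ is the function $rf(r\omega)$, extended by zero to $r\le0$. For smooth compactly supported $f$ it vanishes at $r=0$, and

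$$
\int_0^\infty|\partial_r(rf)|^2dr=\int_0^\infty|\partial_rf|^2r^2dr .
$$

So $f\mapsto\mathcal D_t\phi$ is bounded from $L^2$ to $L^2(\mathbb R;\mathcal K)$ and from $\mathcal H^1$ to $\mathcal H^1(\mathbb R;\mathcal K)$. By interpolation,

$$
\|\mathcal D_t\phi\|_{\mathcal H^s(\mathbb R;\mathcal K)}\le C\|\langle K_t\rangle^s\phi\|,
$$

with $C$ independent of $t$.

Write $p_I=-i\nabla_y+p^0_I$, where $p^0=-i\nabla_z$. The first part commutes with $H$ and the second with $K_t$. Therefore

$$
\langle K_t\rangle^s\psi_t=e^{-iHt}\langle y\rangle^s\psi,\qquad
\langle K_t\rangle^sp_I\psi_t=-ie^{-iHt}\langle y\rangle^s\nabla_y\psi+p_I^0\,e^{-iHt}\langle y\rangle^s\psi .
$$

Both are bounded in $L^2$ by $C\|\langle y\rangle^s\psi\|_{\mathcal H^1}$, uniformly in $t$. The assertion follows from the embedding of $\mathcal H^s(\mathbb R;\mathcal K)$ into the bounded Hölder functions of exponent $s-\frac12$.

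(ii) For $\phi=\psi_t$ and $t>0$, the function $\|f(k)\|^2$ is the density of $x_I/t$. By the Sobolev embedding $\mathcal H^s(\mathbb R^3)\subset L^3$, these densities are bounded in $L^{3/2}$. They converge weakly, as measures, to the distribution of $v_I^+$. Hence they are tight, and the limit has a density in $L^{3/2}$ too. Approximate $\Gamma_1$ in $L^6_{\rm loc}$ by uniformly bounded continuous functions. By Hölder's inequality and tightness, the error on both sides of (3) is small uniformly in $t\ge1$. ∎

**Proof of Lemma 4.** We use the standard commutator bounds for smooth functions of $H$ [8]. The operator $Ag(H)\langle x\rangle^{-1}$ is bounded, so $|A|^s\psi\in L^2$ by interpolation.

(i) Each point outside $\mathcal E$ lies in an open interval $\Delta$ on which the Mourre estimate

$$
1_\Delta(H)\,i[H,A]\,1_\Delta(H)\ge\theta_\Delta1_\Delta(H),\qquad\theta_\Delta>0,
$$

holds [14, 19]. By (D), all iterated commutators of $A$ with $C_c^\infty$ functions of $H$ are bounded. Under these two hypotheses, Theorem 1.1 of Hunziker, Sigal and Soffer [17] states (i) for $g_1\in C_c^\infty(\Delta)$ and $2\vartheta<\theta_\Delta$, uniformly in $L$. A partition of unity on $K$ completes the proof.

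(ii) From (i) with $L=\vartheta t$ and $|A|^s\psi\in L^2$ we get $\|1(A\le\vartheta t)\psi_t\|\le Ct^{-s}$. Let $\zeta$ be a smooth function of $|x|/c_0t$, equal to one on $[0,1]$ and to zero beyond $2$. Let $b\in C_c^\infty(-\vartheta,\vartheta)$ satisfy $0\le b\le1$ and $b=1$ on $[-\vartheta/2,\vartheta/2]$. The commutator $[b(A/t),\zeta]$ is $O(t^{-1})$ on $L^2$, and $[\tilde g(H),\zeta]$ is $O(t^{-1})$ from $L^2$ to $\mathcal H^1$. Thus

$$
\|\zeta\psi_t\|\le\|b(A/t)\zeta\psi_t\|+\frac2{\vartheta t}\|A\zeta\psi_t\|\le Ct^{-s}+\frac{4c_0}\vartheta\,\|p\,\tilde g(H)\|\,\|\zeta\psi_t\| .
$$

For small $c_0$ the last term can be absorbed.

(iii) After adding a constant we may assume $H\ge0$. Then

$$
e^{-iHt}g(H)=\int k_t(\tau)\cos(\tau\sqrt{2H})\,d\tau,
$$

where $k_t$ is, up to a constant, the Fourier transform of $e^{-it\lambda^2/2}g(\lambda^2/2)$. Two integrations by parts give $|k_t(\tau)|\le C\tau^{-2}$ for $|\tau|\ge C_1|t|$, with $C_1$ depending only on $K$ and the added constant. The wave propagator $\cos(\tau\sqrt{2H})$ has propagation speed one (this use of it goes back to [3]). For $C_1|t|\le R/2$ it follows that

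$$
\|1(|x|\ge R)\,e^{-iHt}g(H)\,1(|x|\le R/2)\|\le C/R .
$$

Since $\|1(|x|>R/2)\varphi\|\le CR^{-s}$, the assertion holds after decreasing $c_0$. ∎

**Proof of Lemma 5.** Choose a real Schwartz function $\chi$ with $\chi\ge1$ on $[-3,3]$ and Fourier transform supported in $[-c'/2,c'/2]$. Regard it as a function of $\varrho=R\log(|x|/R)$. Then $\chi\ge1$ on $\Omega_2$.

On $R/2\le|x|\le2R$ let $\Xi$ be the radial function with $\nabla\Xi=\chi^2x/R$ that vanishes at $|x|=R/2$. It satisfies $|\Xi|\le4\int\chi^2d\varrho$. With $q=(i\partial_t-H)f$, the continuity equation gives

$$
\frac d{dt}\langle f,\Xi f\rangle=\int\nabla\Xi\cdot\operatorname{Im}(f^*\nabla f)\,dx+2\operatorname{Im}\langle f,\Xi q\rangle=\langle\chi f,B\chi f\rangle+2\operatorname{Im}\langle f,\Xi q\rangle .
$$

Integrating over $t$, we obtain

$$
\Big|\int\langle\chi f,B\chi f\rangle\,dt\Big|\le C\,|||f|||\;|||q|||. \tag{20}
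$$

Since $B=-i\partial_\varrho$, multiplication by $\chi$ shifts the spectrum of $B$ by at most $c'/2$. Therefore

$$
1(B\le c'/2)\,\chi f=1(B\le c'/2)\,\chi\,1(B\le c')f .
$$

The inequality $\frac{c'}2\le B+(\frac{c'}2-B)\,1(B\le\frac{c'}2)$ now gives

$$
\frac{c'}2\|\chi f\|^2\le\langle\chi f,B\chi f\rangle+C\,\|1(B\le c')f\|\,\|\langle B\rangle f\| .
$$

Integrate over $t$ and use (20). ∎

## References

[1] W. O. Amrein, D. B. Pearson, Flux and scattering into cones for long range and singular potentials, J. Phys. A 30 (1997), 5361–5379.

[2] W. O. Amrein, J. L. Zuleta, Flux and scattering into cones in potential scattering, Helv. Phys. Acta 70 (1997), 1–15.

[3] J. Cheeger, M. Gromov, M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, J. Differential Geom. 17 (1982), 15–53.

[4] J.-M. Combes, R. G. Newton, R. Shtokhamer, Scattering into cones and flux across surfaces, Phys. Rev. D 11 (1975), 366–372.

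[5] M. Daumer, D. Dürr, S. Goldstein, N. Zanghì, On the flux-across-surfaces theorem, Lett. Math. Phys. 38 (1996), 103–116.

[6] G. F. Dell'Antonio, G. Panati, Zero-energy resonances and the flux-across-surfaces theorem, arXiv:math-ph/0110034.

[7] J. Dereziński, Asymptotic completeness of long-range N-body quantum systems, Ann. of Math. 138 (1993), 427–476.

[8] J. Dereziński, C. Gérard, *Scattering Theory of Classical and Quantum N-Particle Systems*, Springer, 1997.

[9] D. Dürr, S. Goldstein, T. Moser, N. Zanghì, A microscopic derivation of the quantum mechanical formal scattering cross section, arXiv:quant-ph/0509010.

[10] D. Dürr, S. Goldstein, S. Teufel, N. Zanghì, Scattering theory from microscopic first principles, arXiv:quant-ph/0001032.

[11] D. Dürr, M. Kolb, T. Moser, S. Römer, On the quantum mechanical scattering statistics of many particles, arXiv:1002.0984.

[12] D. Dürr, T. Moser, P. Pickl, The flux-across-surfaces theorem under conditions on the scattering state, arXiv:math-ph/0408014.

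[13] D. Dürr, S. Teufel, On the exit statistics theorem of many particle quantum scattering, arXiv:quant-ph/0405007.

[14] R. Froese, I. Herbst, A new proof of the Mourre estimate, Duke Math. J. 49 (1982), 1075–1085.

[15] J. Ginibre, G. Velo, On a class of nonlinear Schrödinger equations II, J. Funct. Anal. 32 (1979), 33–71.

[16] G. M. Graf, Asymptotic completeness for N-body short-range quantum systems: a new proof, Commun. Math. Phys. 132 (1990), 73–101.

[17] W. Hunziker, I. M. Sigal, A. Soffer, Minimal escape velocities, Comm. Partial Differential Equations 24 (1999), 2279–2295; arXiv:math-ph/0002013.

[18] R. Kaimal, R. Tumulka, Scattering cross section formula derived from macroscopic model of detectors, arXiv:2601.01625.

[19] P. Perry, I. M. Sigal, B. Simon, Spectral analysis of N-body Schrödinger operators, Ann. of Math. 114 (1981), 519–567.

[20] F. Pusateri, I. M. Sigal, Long-time behaviour of time-dependent density functional theory, arXiv:1909.10073.

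[21] E. Skibsted, Stationary scattering theory, the N-body long-range case, arXiv:2111.13077.

[22] S. Teufel, D. Dürr, K. Münch-Berndl, The flux-across-surfaces theorem for short range potentials and wave functions without energy cutoffs, J. Math. Phys. 40 (1999), 1901–1922.

[23] D. Yafaev, Radiation conditions and scattering theory for N-particle Hamiltonians, Commun. Math. Phys. 154 (1993), 523–554.
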